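\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Neumann heat kernel outside a convex obstacle]
      {Sharp estimates of the Neumann heat kernel outside a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb R}
\def\nn{\mathbf n}
\def\ep{\epsilon}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\RR{\mathcal R}
\def\KK{\mathcal K}
\def\oD{\overline D}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\begin{abstract}
The Neumann heat kernel outside a smooth, strictly convex body has no closed form, and
in the shadow of the body it is governed by diffraction. We find its exact order of
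magnitude, for all times and all pairs of points, when the obstacle is an arbitrary such
body in the plane or a ball of any dimension. Nothing is lost in the exponential factor.
The estimates hold across the edge of the shadow and on the cut locus, where the
asymptotic formula of Buslaev and Hsu does not apply. We also show that in every
dimension the kernel is at most twice the Gauss-Weierstrass kernel.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $K\subset\R^n$, $n\ge2$, be a compact convex body whose boundary is smooth and has
positive principal curvatures, and let $D=\R^n\setminus K$. We study the Neumann heat
kernel $p_t(x,y)$ of the Laplacian in $D$, that is, the transition density of Brownian
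motion reflected at $K$. It will be compared with
$$
g_t(\rho)=(4\pi t)^{-n/2}e^{-\rho^2/4t}.
$$
Call a pair of points $x,y\in\oD$ \emph{hidden} if the segment $[x,y]$ meets the interior
of $K$, and \emph{visible} otherwise.

When $n=2$, a hidden pair divides the boundary of the convex hull of $K\cup\{x,y\}$ into
two paths $\gamma_+$ and $\gamma_-$, one on each side of the obstacle. Such a path
$\gamma$ consists of a tangent segment of length $a$ starting at $x$, an arc of
$\partial K$ of length $\ell$, and a tangent segment of length $b$ ending at $y$. Put
$$
|\gamma|=a+\ell+b,\qquad m=\min(a,b),\qquad k_\gamma=\frac{|\gamma|}{2t},\qquad
\ep_\gamma=\Big(\frac{2}{k_\gamma}\Big)^{1/3},
$$
and define
\begin{equation}\label{defE}
E_t(\gamma)=\frac{\Big(1+\dfrac{\ell}{\ep_\gamma+\max(a,b)}\Big)^{1/2}}
{1+\min(\ell,\ep_\gamma)\sqrt{k_\gamma m}}\,
\exp\bigg(-\frac{|\gamma|^2}{4t}-\frac{\omega}{\ep_\gamma}\int_\gamma\kappa^{2/3}\,ds\bigg).
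\end{equation}
Here $\kappa$ is the curvature, and $-\omega=-1.0187\ldots$ is the largest zero of the
derivative of the Airy function $\Ai$. The symbol $\simeq$ below means that the ratio of
the two sides lies between positive constants depending only on $K$.

\vspace{5pt}
We shall prove the following two theorems.

\begin{bigthm}\label{thm:A}
Let $x,y\in\oD$ and $t>0$.
\begin{itemize}
\item[(i)] In every dimension, $p_t(x,y)\le 2g_t(|x-y|)$. If the pair is visible, then
$p_t(x,y)\simeq g_t(|x-y|)$.
\item[(ii)] If $n=2$ and the pair is hidden, then
$$
p_t(x,y)\simeq\frac1t\,\big[E_t(\gamma_+)+E_t(\gamma_-)\big].
$$
\end{itemize}
\end{bigthm}

\begin{bigthm}\label{thm:B}
Let $K$ be the unit ball in $\R^n$, $n\ge2$. Let $x,y$ be a hidden pair, let
$\theta\in(0,\pi]$ be the angle between $x$ and $y$, and let $\gamma$ be a shortest path
in $\oD$ joining them. Thus $\kappa=1$ on the arc, and
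$$
a=\sqrt{|x|^2-1},\qquad b=\sqrt{|y|^2-1},\qquad \ell=\theta-\arctan a-\arctan b .
$$
Then, for all $t>0$,
$$
p_t(x,y)\simeq\frac1{t^{n/2}}\bigg(1+\frac{\ell}{\pi-\theta+1/k_\gamma}\bigg)^{n/2-1}E_t(\gamma).
$$
\end{bigthm}

The kernel is thereby determined up to constants for all planar obstacles of our class and
for all balls. The denominator in \eqref{defE} describes the passage from light to shadow,
and the second term of the exponent is the cost of creeping along the boundary. The
additional factor in Theorem~\ref{thm:B} is due to the focusing of geodesics behind the
ball. For hidden pairs and general obstacles in dimension $n\ge3$ we obtain only the upper
bound in (i); there the answer must depend on the caustics of $K$.

The problem goes back to Buslaev \cite{Bu}, who used path integrals to predict the short
time behavior of heat kernels outside a convex body, in analogy with the creeping waves of
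diffraction theory \cite{Fo}. Ikeda and Kusuoka \cite{IK} justified the term of order
$t^{-1/3}$ in $\log p_t$; see also Harg\'e \cite{Ha}. The most precise result known to us
is Hsu's \cite{Hs}. For two fixed points of $\partial K$ which are joined by a unique
shortest path $\gamma$ and are not conjugate along it, he proved that
\begin{equation}\label{hsu}
p_t(x,y)\sim C(x,y)\,t^{-n/2-1/6}
\exp\bigg(-\frac{|\gamma|^2}{4t}-\frac{\omega}{\ep_\gamma}\int_\gamma\kappa^{2/3}\,ds\bigg),
\qquad t\to0 .
\end{equation}
Our theorems agree with \eqref{hsu}, although they do not identify its constant. But
\eqref{hsu} is not uniform in the points, and it fails both at the edge of the shadow and
at focal points. For instance, Theorem \ref{thm:B} shows that antipodal points of the unit
sphere satisfy
$$
p_t(x,-x)\simeq t^{-n+5/6}\exp\bigg(-\frac{\pi^2}{4t}-\omega\pi\Big(\frac{\pi}{4t}\Big)^{1/3}\bigg),
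\qquad 0<t\le1 .
$$

The two-sided bounds previously known to hold for all $x$, $y$ and $t$ are Gaussian bounds
with different constants in the two exponents, see Gyrya and Saloff-Coste \cite{GS}.
Estimates with matching exponents are available in rather few situations. Among them are
spheres and the other compact symmetric spaces of rank one \cite{NSS1,NSS2}, and the
Dirichlet problem inside a ball and in certain convex domains \cite{MS,Se}. Uchiyama
\cite{Uc} estimated the law of the time and place at which a ball is first hit, and Frank
and Larson \cite{FL} recently studied Neumann kernels inside convex sets. As far as we
know, the order of magnitude of the Neumann kernel outside a curved obstacle was unknown
even for the disc. One reason is that Neumann kernels are not monotone in the domain.

Our approach comes from the work of Nowak and Sj\"ogren \cite{NS} on the Jacobi heat
kernel. They trap an inaccessible kernel between accessible ones by a \emph{comparison
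principle}, proved with the parabolic minimum principle; they change the dimension by a
positive integral formula and \emph{transfer} estimates from the sphere; and they treat
what remains by the semigroup property and a rough bound. (A minimum principle is also
used in \cite{Pl}.) Here the comparison principle takes the place of domain monotonicity.
We compare $p_t$ with mirror images of the Gaussian, with kernels of half-spaces that cut
into the obstacle, and with barriers built from the Airy function. The Airy profile is
Fock's classical solution of the boundary layer equation \cite{Fo}; what we add is a
bounded correction which turns it into exact sub- and supersolutions in the whole deep
shadow. Lower bounds obtained by chaining kernels of simpler domains occur in \cite{MS,Se},
and the skew product decomposition was applied to the exterior of a ball in \cite{Uc}.

Section \ref{sec:prel} collects basic facts about the kernels and the geometry. The tools
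are developed in Section \ref{sec:prep}, and Theorem \ref{thm:A} is proved in Section
\ref{sec:proof}. In Section \ref{sec:ball} we pass from the disc to the ball, prove
Theorem \ref{thm:B} and draw a consequence concerning the Gaussian upper bound.

We write $X\lesssim Y$ or $X=O(Y)$ for an inequality with a constant that depends only on
$K$ and on parameters fixed earlier in the argument. The positive constants $c$ and $C$ are
of the same kind and may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x\in\oD$, let $\hat x$ be the nearest point of $K$, and let $\nn(x)$ be the unit
normal at $\hat x$ pointing into $D$. Given $x\ne y$ and $t>0$, we set
$$
\rho=|x-y|,\qquad e=\frac{y-x}{\rho},\qquad k=\frac{\rho}{2t},\qquad
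\ep=\Big(\frac2k\Big)^{1/3},\qquad \lambda(z)=|x-z|+|z-y| .
$$

\subsection*{The kernels}
For $\beta\ge0$, let $p^\beta_t$ be the heat kernel in $D$ with the boundary condition
$\partial_\nn f=\beta f$, so that $p_t=p^0_t$. Positive $\beta$ will be needed when we
change the dimension. The kernel $p_t^\beta$ is the transition density of reflected
Brownian motion, with generator $\Delta$, killed at the rate $\beta$ in its boundary local
time. It is symmetric and smooth in $(0,\infty)\times\oD\times\oD$. It is dominated by
$p_t$ and dominates the Dirichlet kernel of $D$.

The domain $D$ is inner uniform, and its inner metric is comparable with the Euclidean
one. By \cite{GS} we therefore have the rough estimate
\begin{equation}\label{rough}
t^{-n/2}e^{-C\rho^2/t}\lesssim p_t(x,y)\lesssim t^{-n/2}e^{-c\rho^2/t},
\qquad x,y\in\oD,\quad t>0 .
\end{equation}
For fixed $y\in D$,
\begin{equation}\label{init}
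\sup_{x\in\oD}\big|p^\beta_t(x,y)-g_t(|x-y|)\big|\longrightarrow0,\qquad t\to0 .
\end{equation}
This follows from \eqref{rough} outside a small ball around $y$, and then from the maximum
principle inside that ball.

Lower bounds will be expressed by means of the ratio
$\RR_t(x,y)=p^\beta_t(x,y)/g_t(\rho)$. Let $h$ be an affine function with
$0<|\nabla h|\le2$. The Dirichlet kernel of the half-space $\{h>0\}$ is
\begin{equation}\label{half}
g_t(\rho)\Big(1-\exp\Big(-\frac{h(x)h(y)}{|\nabla h|^2\,t}\Big)\Big).
\end{equation}
Consequently,
\begin{equation}\label{halfR}
\RR_t(x,y)\gtrsim1\qquad\text{if}\quad h\le0\ \text{on}\ K,\quad h(x)>0
\quad\text{and}\quad h(x)h(y)\gtrsim t .
\end{equation}
Next, let $0<\tau\le t/2$ and $z_\tau=x+\frac\tau t(y-x)$, and let $B\subset D$ be a ball
of radius $\sqrt\tau$ whose center is at distance $O(\sqrt\tau)$ from $z_\tau$. The
semigroup property and the identity
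$g_\tau(|x-z|)\,g_{t-\tau}(|z-y|)=g_t(\rho)\,g_{\tau(t-\tau)/t}(|z-z_\tau|)$ give
\begin{equation}\label{slice}
\RR_t(x,y)\gtrsim\inf_{z\in B}\RR_\tau(x,z)\,\RR_{t-\tau}(z,y).
\end{equation}

\subsection*{The obstacle}
The assumptions on $K$ imply that
\begin{equation}\label{curv}
\langle P-Q,\nn(P)\rangle\simeq|P-Q|^2,\quad P,Q\in\partial K,\qquad
|\nn(x)-\nn(y)|\lesssim|\hat x-\hat y|\le|x-y| .
\end{equation}
By the first relation, there is a constant $C_K$ such that for every vector $\mathbf w$
\begin{equation}\label{tilt}
\langle z-P,\nn(P)+\mathbf w\rangle-C_K|\mathbf w|^2\le0,\qquad z\in K,\quad P\in\partial K .
\end{equation}

\begin{lem}\label{lem:geo}
Let $n=2$, let $x,y$ be hidden, and let $\gamma$ be one of $\gamma_\pm$. Denote by $P$ the
point of $\gamma$ farthest from the line through $x$ and $y$, and by $w$ its distance from
this line. Then
\begin{itemize}
\item[(a)] $\min(|x-P|,|y-P|)\simeq m+\ell$ and $w\simeq\ell(m+\ell)\lesssim1$;
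\item[(b)] $|\gamma|-\rho\simeq\lambda(P)-\rho\simeq\ell^2(m+\ell)$;
\item[(c)] $0\le|\gamma|-\lambda(P)\lesssim\ell^3$;
\item[(d)] the values of $m$ for the two paths are comparable, and the shorter path
satisfies $|\gamma|\simeq\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\alpha_1,\alpha_2\in(0,\pi)$ be the angles between $\gamma$ and $[x,y]$ at $x$ and at
$y$. The point $P$ divides the arc into parts whose lengths are comparable with $\alpha_1$
and $\alpha_2$, and $w\simeq a\sin\alpha_1+\alpha_1^2$. If $\alpha_1>\pi/2$, then
$a\le\diam K$, because $[x,y]$ meets $K$. The same applies at $y$, so
$$
w\simeq\alpha_1(a+\alpha_1)\simeq\alpha_2(b+\alpha_2).
$$
Moreover, $|x-P|\simeq a+\alpha_1$. The lower bound here follows by projecting on $e$ if
$\alpha_1\le\pi/3$, and from $|x-P|\ge w$ otherwise. Likewise $|y-P|\simeq b+\alpha_2$. We
may assume that $a\le b$. Then $\alpha_2\lesssim\alpha_1\simeq\ell$ and
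$a+\alpha_1\lesssim b+\alpha_2$. Since $w\le\diam K$, this proves (a).

Projecting $\gamma$ on $e$, we get
$|\gamma|-\rho\lesssim\alpha_1^2(a+\alpha_1)+\alpha_2^2(b+\alpha_2)\lesssim\ell w$. On the
other hand,
$$
|\gamma|-\rho\ge\lambda(P)-\rho\ge|x-P|-\langle P-x,e\rangle\ge\frac{w^2}{2|x-P|}\simeq\ell w,
$$
and (b) follows. To obtain (c), project the part of $\gamma$ between $x$ and $P$ on its
initial direction, and the remaining part on its final direction.

At each boundary point, $K$ lies between two tangent discs of fixed radii. Hence
$|x-\hat x|\simeq a^2/(1+a)$ for both paths, and similarly for $b$. This gives the first
part of (d). The shorter of $\gamma_\pm$ is a shortest path in $\oD$. It is no longer than
the path which goes from $x$ to $\hat x$, along $\partial K$ to $\hat y$, and then to $y$,
and each of these three pieces has length $O(\rho)$.
\end{proof}

We record what this means for $E_t$. Since $(1+\xi)^{1/2}e^{-c\xi}$ is bounded for
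$\xi\ge0$, one always has
\begin{equation}\label{E1}
E_t(\gamma)\lesssim e^{-|\gamma|^2/4t}.
\end{equation}
Suppose that $|\gamma|\simeq\rho$. This is true of the shorter path, and also of any path
with small $\ell$, for which $|\gamma|\le2\rho$. Then \eqref{defE} and Lemma
\ref{lem:geo}(b) show that
\begin{align}
E_t(\gamma)&\simeq\frac{e^{-|\gamma|^2/4t}}{1+\ell\sqrt{km}}
 &&\text{if}\quad \ell\lesssim\ep, \label{E2}\\
E_t(\gamma)&\simeq e^{-\rho^2/4t}
 &&\text{if}\quad k\ell^2(m+\ell)\lesssim1. \label{E3}
\end{align}
By Lemma \ref{lem:geo}(a), the last condition is satisfied whenever $k\lesssim1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparatory results} \label{sec:prep}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the comparison principle, the three kinds of functions to which it
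will be applied, an elementary integral, and the formula that links different dimensions.

\subsection*{Comparison principle}
We use the argument of \cite[Theorem 3.5]{NS} in the following form, adapted to a
reflecting boundary.

\begin{lem}\label{lem:comp}
Let $\Omega$ be a relatively open subset of $(0,T]\times\oD$, and let $f$ be continuous in
$\Omega$. Assume that $\limsup f\le0$ along every sequence in $\Omega$ that has no
accumulation point in $\Omega$. Assume also that at each point $(t,x)\in\Omega$ where
$f>0$, one has
$$
(\partial_t-\Delta)f\le0\quad\text{if}\ x\in D,\qquad\qquad
\partial_\nn f\ge0\quad\text{if}\ x\in\partial K .
$$
Then $f\le0$ in $\Omega$. It is enough that these inequalities hold for some function which
touches $f$ from below at $(t,x)$, and $\oD$ may be replaced by its universal cover.
\end{lem}

\begin{proof}
Take $0\le\psi\in C_c^\infty(\R^n)$ with $\Delta\psi<1$ everywhere and
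$\partial_\nn\psi<0$ on $\partial K$. If $f$ is positive somewhere, then for small $\eta>0$
the function $f-\eta(t+\psi)$ attains a positive maximum at some $(t,x)\in\Omega$. If
$x\in D$, then $(\partial_t-\Delta)f\ge\eta(1-\Delta\psi)>0$ at this point. If
$x\in\partial K$, then $\partial_\nn f\le\eta\,\partial_\nn\psi<0$. Both cases are
excluded. The same reasoning applies to a function touching $f$ from below, and on the
cover.
\end{proof}

\subsection*{Method of images}
For $y\in D$, let $\mathcal Y$ be the set of mirror images of $y$ in all hyperplanes that
separate $y$ from $K$; these hyperplanes may touch $K$ or pass through $y$. The set
$\mathcal Y$ is compact and contains $y$. Put
$$
\rho^*(x,y)=\max_{y^*\in\mathcal Y}|x-y^*|\ \ge\ |x-y| .
$$

\begin{thm}\label{thm:images}
For $x\in\oD$, $y\in D$ and $t>0$,
$$
p_t(x,y)\le g_t(|x-y|)+g_t\big(\rho^*(x,y)\big).
$$
In particular, $p_t(x,y)\le2g_t(|x-y|)$ for all $x,y\in\oD$.
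\end{thm}

\begin{proof}
Fix $y$, and let $f(t,x)$ be the left-hand side minus the right-hand side. The first
assumption of Lemma \ref{lem:comp} holds in $\Omega=(0,T]\times\oD$, by \eqref{rough} and
\eqref{init}. If $y^*$ realizes the maximum at $x$, then the caloric function
$$
f^*=p_t(\cdot,y)-g_t(|\cdot-y|)-g_t(|\cdot-y^*|)
$$
touches $f$ from below at $(t,x)$. This settles the points $x\in D$.

Let $x\in\partial K$. Then $|x-y^*|\le|x-y|$ for all $y^*\in\mathcal Y$, so
$\rho^*(x,y)=|x-y|$. If $\langle y-x,\nn(x)\rangle\ge0$, we can take for $y^*$ the image
of $y$ in the tangent hyperplane at $x$, and then $\partial_\nn f^*=0$ at $x$. Otherwise
we take $y^*=y$ and get
$\partial_\nn f^*=-t^{-1}\langle y-x,\nn(x)\rangle\,g_t(|x-y|)>0$. Thus $f\le0$. The last
assertion extends to $y\in\partial K$ by continuity.
\end{proof}

In the opposite direction, \eqref{halfR} is useless for points very close to $K$. The next
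lemma shows that the half-space may be allowed to cut into the obstacle.

\begin{lem}\label{lem:cap}
Given $A\ge1$ and $\beta\ge0$, there exist $M,\sigma_0>0$ with the following property. Let
$x\in\oD$, $0<\sigma\le\sigma_0$ and $z=\hat x+Y\nn(x)+z'$, where $z'\perp\nn(x)$,
$|z'|\le A\sqrt\sigma$ and $Y\ge M\sigma$. Then $\RR_\tau(x,z)\ge1-e^{-1}$ for
$0<\tau\le\sigma^2$.
\end{lem}

\begin{proof}
Let $h=\langle\,\cdot-\hat x,\nn(x)\rangle+\sigma$ and $H=\{h>0\}$, and let $u(\tau,\cdot)$
be the Dirichlet kernel of $H$ with pole at $z$. If $Q\in\partial K\cap H$, then
$|Q-\hat x|+|\nn(Q)-\nn(x)|\lesssim\sqrt\sigma$ by \eqref{curv}. For small $\sigma_0$ and
large $M$ we thus have $\langle\nn(Q),\nn(x)\rangle\ge1/2$ and
$$
\langle z-Q,\nn(Q)\rangle\ge Y/2-CA\sigma\ge\sigma .
$$
The last factor in \eqref{half} increases in the direction $\nn(Q)$. Hence
$\partial_\nn u\ge\sigma u/(2\tau)\ge\beta u$ at $Q$, provided that $\tau\le\sigma^2$ and
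$2\beta\sigma_0\le1$. In view of \eqref{init}, Lemma \ref{lem:comp} applies to
$u-p^\beta_\tau(\cdot,z)$ in $(0,\sigma^2]\times(H\cap\oD)$. So
$p^\beta_\tau(x,z)\ge u(\tau,x)$, and $h(x)h(z)\ge\sigma^2$ if $M\ge1$.
\end{proof}

\subsection*{Airy barriers}
Let $n=2$. Fix $y\in D$ and one of the two tangents from $y$ to $K$. Parametrize
$\partial K$ periodically by arc length, as $\Gamma(\ell)$, in such a way that
$y=\Gamma(0)-b\,\Gamma'(0)$ with $b>0$. The formula
$$
x=\Gamma(\ell)+a\,\Gamma'(\ell),\qquad a\ge0,\quad\ell\in\R,
$$
defines coordinates on the universal cover of $\oD$. For $\ell>0$, the point $x$ is joined
to $y$ by a curve $\gamma$ of length $\phi=a+\ell+b$, made of a segment, an arc and a
segment, and we define $E_t(\gamma)$ by \eqref{defE}. \emph{In this subsection only}, $k$
and $\ep$ stand for $k_\gamma=\phi/2t$ and $\ep_\gamma$, so that $k=2\ep^{-3}$.

Let
$$
F(\zeta)=\exp\Big(\frac23\zeta^3-\omega\zeta\Big)\Ai(\zeta^2-\omega),\qquad\zeta\ge0 .
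$$
The Airy function is positive in $[-\omega,\infty)$, and its asymptotic expansion at
$+\infty$ may be differentiated \cite[Chapter 11]{Ol}. Since
$\frac23(\zeta^2-\omega)^{3/2}-\frac23\zeta^3+\omega\zeta$ is analytic in $1/\zeta$ near
$\zeta=\infty$, it follows that
\begin{equation}\label{symb}
F(\zeta)\simeq(1+\zeta)^{-1/2},\qquad |F^{(i)}(\zeta)|\lesssim(1+\zeta)^{-1/2-i},\quad i=1,2,3 .
\end{equation}
Put $\mu(\ell)=\kappa(\ell)^{2/3}$, and for $j\in\{2/3,-1/3\}$ define
\begin{gather*}
\zeta=\frac{a\mu(\ell)}{\ep},\qquad\xi=\frac1\ep\int_0^\ell\mu,\qquad
W=k^jF(b/\ep)F(\zeta)e^{-\omega\xi},\\
U_j=t^{-1/2}e^{-\phi^2/4t}\,W .
\end{gather*}
We have $t^{-1/2}k^{2/3}\simeq t^{-1}(\phi/\ep)^{1/2}$ and $\ep\sqrt{km}=(2m/\ep)^{1/2}$.
Together with \eqref{symb}, this gives
\begin{equation}\label{UE}
U_{2/3}\simeq t^{-1}E_t(\gamma)\qquad\text{for}\quad\ell\ge\ep .
\end{equation}

\begin{thm}\label{thm:bar}
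Given $\beta\ge0$, there exist a constant $k_0$ and a function $\Psi$, with
$0\le\Psi\lesssim1+\ell$, such that the following holds in the region $\ell\ge\ep$,
$k\ge k_0$, for both values of $j$. The functions $U_j^\pm=U_je^{\pm\Psi}$ are $C^1$ up to
the boundary $a=0$, and
\begin{align*}
(\partial_t-\Delta)U_j^+&\ge0, & (\partial_t-\Delta)U_j^-&\le0 &&\text{for}\quad a>0,\\
\partial_\nn U_j^+&\le0, & \partial_\nn U_j^-&\ge\beta U_j^- &&\text{for}\quad a=0 .
\end{align*}
The constants are independent of $y$.
\end{thm}

\begin{proof}
We have $dx=\Gamma'\,d\phi+a\Gamma''\,d\ell$, so the metric is
$d\phi^2+a^2\kappa^2d\ell^2$. Let $\partial$ be differentiation in $\phi$ with $\ell$
fixed, and let $\T$ be $(a\kappa)^{-1}$ times differentiation in $\ell$ with $\phi$ fixed.
These two vector fields are orthonormal, $\T=-\partial_\nn$ for $a=0$, and
$$
\Delta=\partial^2+a^{-1}\partial+\T^2 .
$$
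On a function $Z$ of $(k,a,\ell)$ they act as
$$
\partial=\partial_a+\frac k\phi\,\partial_k,\qquad \T=\frac{\partial_\ell-\partial_a}{a\kappa},
$$
and $\partial_t+2k\partial=2k\partial_a$. As $t^{-1/2}e^{-\phi^2/4t}$ solves the
one-dimensional heat equation,
$$
(\partial_t-\Delta)\big(t^{-1/2}e^{-\phi^2/4t}Z\big)=t^{-1/2}e^{-\phi^2/4t}\,\mathcal PZ,\qquad
\mathcal PZ=2k\partial_aZ+\frac kaZ-\Delta Z .
$$
Further,
\begin{equation}\label{prod}
\frac{\mathcal P(We^{\pm\Psi})}{We^{\pm\Psi}}=\frac{\mathcal PW}{W}\pm\mathcal L\Psi-|\nabla\Psi|^2,
\qquad
\mathcal L\Psi=2k\partial_a\Psi-\Delta\Psi-2\langle\nabla\log W,\nabla\Psi\rangle .
\end{equation}

We assume that $\ep\le1$, and measure errors by means of
$$
S=1+a+\ell,\qquad v=\frac{1+\ell}{S},\qquad \E_0=\frac{v^2}{\ep^3},\qquad
\E=\Big(1+\frac\ep a\Big)\E_0 .
$$
Since $v\ge1/(1+a)$ and $\ell\ge\ep$,
\begin{equation}\label{elem}
\frac1\phi\le\frac1{\ep+a}\le\frac v\ep,\qquad \frac\xi\phi\lesssim\frac v\ep,\qquad
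\frac1a\le\frac v\ep\Big(1+\frac\ep a\Big),\qquad \frac1{1+\zeta}\lesssim v .
\end{equation}

\emph{The error made by $W$.} Let
$$
F_1(\zeta)=\frac{F'(\zeta)+\omega F(\zeta)}{\zeta}
=2e^{\frac23\zeta^3-\omega\zeta}\big[\zeta\Ai(\zeta^2-\omega)+\Ai'(\zeta^2-\omega)\big].
$$
This function is smooth, and $F_1(0)=0$ by the choice of $\omega$. From \eqref{symb},
$F_1=O((1+\zeta)^{-3/2})$ and $F_1'=O((1+\zeta)^{-5/2})$. The equation
$\Ai''(s)=s\Ai(s)$ gives
\begin{equation}\label{fock}
F_1'+\omega F_1=4\zeta F'+2F .
\end{equation}
For any function $f$ of one variable,
$$
\T\big[f(\zeta)e^{-\omega\xi}\big]
=\bigg[-\frac{\sqrt\mu}{\ep^2}\,\frac{f'(\zeta)+\omega f(\zeta)}{\zeta}
+\frac{\mu'}{\kappa\ep}f'(\zeta)\bigg]e^{-\omega\xi}.
$$
Taking $f=F$, we see that $|\T W|\lesssim\ep^{-2}vW$, and that
\begin{equation}\label{bdW}
\T\log W=O(1/\ep)\qquad\text{for}\quad a=0 .
\end{equation}
Now apply $\T$ once more. We use the same formula with $f=F_1$ and $f=F'$, and observe that
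$\T$ of a smooth periodic function of $\ell$ is $O(1/(\ep\zeta))$. The result is
$$
\frac{\T^2W}{W}=\frac{\mu}{\ep^4}\,\frac{F_1'+\omega F_1}{\zeta F}
+O\Big(\frac1{\ep^3\zeta(1+\zeta)}\Big).
$$
By \eqref{fock}, the main term here equals $(2k\partial_aW+kW/a)/W$. By \eqref{elem}, the
remainder is $O(\E)$.

Each application of $\partial_a$ to $W$ costs a factor $O(1/(\ep+a))$, and each application
of $k\partial_k$ costs a factor $O(1+\xi)$. Thus \eqref{elem} gives
$|\partial^iW|\lesssim(v/\ep)^iW$ for $i=1,2$, and
$|\partial^2W|+|\partial W|/a\lesssim\ep\,\E W$. Altogether,
\begin{equation}\label{errW}
|\mathcal PW|\le C_0\,\E W,\qquad |\nabla\log W|\lesssim\ep^{-2}v .
\end{equation}

\emph{The first corrector.} Let $\Psi_1=S-a^2/S$. Then $0\le\Psi_1\le2(1+\ell)$ and
$$
\partial\Psi_1=\partial_a\Psi_1=v^2,\qquad \T\Psi_1=\frac2{\kappa S}.
$$
Since $1/S\le v$, we get $|\nabla\Psi_1|\lesssim v$ and
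$|\Delta\Psi_1|\lesssim v^2+v/a\lesssim\ep^2\E$. Therefore
\begin{equation}\label{c1}
\mathcal L\Psi_1=4\E_0+O(\ep\,\E).
\end{equation}

\emph{The second corrector.} Let $\Psi_2=\ep\chi(\eta)$, where $\eta=a/\ep$ and
$\chi(\eta)=\exp(-\eta^2-\eta^3)$. Any polynomial in $\eta$ multiplied by $\chi$ is
$O(v^2)$. We compute
$$
\T\Psi_2=\frac{(2+3\eta)\chi}{\kappa\ep},\qquad
-\T^2\Psi_2=\frac{3\chi}{\kappa^2\ep^3\eta}+O(\E_0)+O(\ep\,\E).
$$
Also $\partial_a\Psi_2$ and $\partial\Psi_2$ are $O(v^2)$, and
$\partial^2\Psi_2=O(v^2/\ep)$. It follows that $|\nabla\Psi_2|\lesssim v/\ep$ and that
$\mathcal L\Psi_2=-\T^2\Psi_2+O(\E_0)+O(\ep\,\E)$. Distinguishing $\eta\le1$ from
$\eta>1$, we see that $\E\lesssim\ep^{-3}\chi/\eta+\E_0$. So for small $\ep$
\begin{equation}\label{c2}
\mathcal L\Psi_2\ge c\,\E-C\E_0 .
\end{equation}

\emph{Conclusion.} Put $\Psi=M_1\Psi_1+M_2\Psi_2$ with $M_1,M_2\ge1$. By \eqref{c1} and
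\eqref{c2},
$$
\mathcal L\Psi-|\nabla\Psi|^2\ge cM_2\,\E+(4M_1-CM_2)\E_0-C(M_1+M_2)^2\ep\,\E .
$$
If first $M_2$, then $M_1$ and finally $k_0$ are taken large, this is at least $C_0\E$. The
two interior inequalities now follow from \eqref{prod} and \eqref{errW}. The derivatives
$\partial U_j^\pm$ and $\T U_j^\pm$ are continuous up to $a=0$, which gives the $C^1$
regularity. For $a=0$ we have $\partial_\nn\phi=0$ and
$\partial_\nn\Psi\le-2M_2/(\kappa\ep)$. In view of \eqref{bdW}, the boundary inequalities
hold as soon as $M_2$ is large enough.
\end{proof}

\subsection*{An integral over time}
The following lemma will be used when a Brownian path is stopped on a line.

\begin{lem}\label{lem:time}
Let $n=2$, $\lambda_1,\lambda_2>0$ and $\lambda=\lambda_1+\lambda_2$, and assume that
$\lambda_1\lambda_2\gtrsim t$. Then
$$
\int_0^t\Big(\frac{\lambda_1}s+\frac1{\sqrt s}\Big)g_s(\lambda_1)\,g_{t-s}(\lambda_2)\,ds
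\simeq\frac{\lambda\,e^{-\lambda^2/4t}}{t^{3/2}\sqrt{\lambda_1\lambda_2}} .
$$
This remains true if $1/\sqrt s$ is deleted and the integration is restricted to a certain
interval on which $s\simeq t\lambda_1/\lambda$ and $t-s\simeq t\lambda_2/\lambda$.
\end{lem}

\begin{proof}
Substitute $(t-s)/s=e^u\lambda_2/\lambda_1$. Then
$\lambda_1/s=(\lambda_1+\lambda_2e^u)/t$, and the measure
$g_s(\lambda_1)g_{t-s}(\lambda_2)\,ds$ becomes
$$
\frac{e^{-\lambda^2/4t}}{16\pi^2t}\exp\Big(-\frac{\lambda_1\lambda_2}{2t}(\cosh u-1)\Big)\,du .
$$
The interval $|u|\le1$ gives the lower bound. For the upper bound, use
$1/\sqrt s\le\lambda_1/s+1/\lambda_1$ and $1/\lambda_1\lesssim\lambda/t$, and integrate
over $u\in\R$.
\end{proof}

\subsection*{Connection with the spherical heat kernel}
Let $\KK^N_u(\theta)$ be the heat kernel of the unit sphere $S^N$, $N\ge1$, at time $u$ and
distance $\theta\in[0,\pi]$. Nowak, Sj\"ogren and Szarek \cite{NSS1}, building on the
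reduction formula of \cite{NS}, proved that
\begin{equation}\label{sphere}
\KK_u^N(\theta)\simeq(u+\pi-\theta)^{-(N-1)/2}\,u^{-N/2}e^{-\theta^2/4u},\qquad 0<u\le1 .
\end{equation}
For $u\ge1$ one has $\KK^N_u(\theta)\simeq1$.

Let $K$ be the unit ball in $\R^n$ and $\nu=n/2-1$. Denote by $\tilde p_t(r,r',\theta)$
the \emph{planar} kernel $p^\beta_t$ outside the unit disc, with $\beta=\nu$, at two points
of moduli $r$ and $r'$ that form the angle $\theta$.

\begin{lem}\label{lem:skew}
Given $r,r'\ge1$ and $t>0$, there is a finite positive measure $q$ on $(0,\infty)$ such
that for $0<\theta\le\pi$
$$
\tilde p_t(r,r',\theta)=\int\KK_u^1(\theta)\,dq(u),\qquad
p_t(x,y)=(rr')^{-\nu}\int e^{-\nu^2u}\,\KK_u^{n-1}(\theta)\,dq(u).
$$
Here $x,y\in\R^n$ have moduli $r,r'$ and form the angle $\theta$.
\end{lem}

\begin{proof}
Let $\mathcal B=\partial_r^2+r^{-1}\partial_r$ in $[1,\infty)$, with the boundary condition
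$f'(1)=\nu f(1)$, and let $X_s$ be the associated diffusion. Take for $q$ the law of
$\int_0^tX_s^{-2}ds$ under the bridge from $r$ to $r'$, multiplied by the kernel of
$e^{t\mathcal B}$ with respect to $r'\,dr'$. By the Feynman-Kac formula,
$\int e^{-\alpha^2u}dq(u)$ is the kernel of $\exp(t(\mathcal B-\alpha^2r^{-2}))$. On
spherical harmonics of degree $i$, the planar Laplacian acts as $\mathcal B-i^2r^{-2}$.
The Laplacian in $\R^n$ acts on them as
$$
r^{-\nu}\big(\mathcal B-(i+\nu)^2r^{-2}\big)r^\nu ,
$$
and multiplication by $r^\nu$ turns the Neumann condition into that of $\mathcal B$. Now
$(i+\nu)^2=\nu^2+i(i+2\nu)$, and $i(i+2\nu)$ is the eigenvalue on $S^{n-1}$. So in each
identity the two sides have the same expansion in spherical harmonics. Both are continuous
for $\theta>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:A}} \label{sec:proof}
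%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The upper bound in (i) is contained in Theorem \ref{thm:images}. The rest of the argument
has six steps. With Section \ref{sec:ball} in mind, we prove the lower bounds for large
$k$ for the kernel $p^\beta_t$, with any fixed $\beta\ge0$.
\begin{itemize}
\item[\textbf{1.}] Show that $p_t\gtrsim g_t(\rho)$ when $k$ is bounded.
\item[\textbf{2.}] Show the same for large $k$, when the segment $[x,y]$ does not head
steeply towards the obstacle from both of its ends.
\item[\textbf{3.}] Prove the lower bound for all visible pairs, and near the edge of the
shadow, by stopping the Brownian path on a line.
\item[\textbf{4.}] Combine a similar stopping argument with Theorem \ref{thm:images} to get
the upper bound near the edge of the shadow.
\item[\textbf{5.}] Carry the lower bound into the deep shadow by comparison with the
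subsolutions of Theorem \ref{thm:bar}.
\item[\textbf{6.}] Do the same for the upper bound, using the supersolutions.
\end{itemize}
In Steps 1--3 the dimension is arbitrary.

\subsection*{Step 1}
Here $\beta=0$.

\begin{lem}\label{lem:1}
For any fixed $k_1$, one has $p_t(x,y)\gtrsim g_t(\rho)$ when $\rho\le2k_1t$.
\end{lem}

\begin{proof}
Let $R=1+k_1\diam K$. By \eqref{rough}, we may assume that $\rho^2\ge64R^2t$. With $r=1/k$,
this means that $\rho\ge32R^2r$. Place the origin in $K$, so that $|z|\le Rr$ on $K$.
Interchanging $x$ and $y$ if necessary, we have $\langle y,e\rangle\ge\rho/2$. Choose a
unit vector $\mathbf v\perp e$ with $\langle x,\mathbf v\rangle\ge0$, and put
$$
a'=\max(r,-\langle x,e\rangle)\le\frac\rho2,\qquad\sigma=\sqrt{a'r},\qquad
\tau=\frac{a't}{\rho}=\frac{\sigma^2}2 .
$$
Note that $r\le\sigma\le a'$. The functions
$$
h_\pm(z)=\Big\langle z,\mathbf v\pm\frac{\sigma}{a'}\,e\Big\rangle-2Rr
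$$
are negative on $K$. We apply \eqref{slice} with the ball $B$ centered at
$x+a'e+(2R+3)\sigma\mathbf v$.

For $z\in B$ we have $h_+(z)\ge\sigma$. Since
$\sigma\rho/(2a')\ge\sqrt{r\rho/2}\ge4Rr$, also $h_+(y)\ge\sigma\rho/(4a')$. The product of
these two bounds is $t/2$, so $\RR_{t-\tau}(z,y)\gtrsim1$ by \eqref{halfR}.

If $a'\le16R^2r$, then $|x-z|\lesssim\sqrt\tau$, and $\RR_\tau(x,z)\gtrsim1$ by
\eqref{rough}. Otherwise $a'=-\langle x,e\rangle$ and $\sigma\ge4Rr$. Then
$h_-(x)\ge\sigma/2$ and $h_-(z)\ge\sigma$, and \eqref{halfR} gives the same conclusion.
\end{proof}

\subsection*{Step 2}
From now on, $k$ is large and thus $\ep$ is small.

\begin{lem}\label{lem:2}
Fix $A\ge1$. If $k$ is large enough and $\langle e,\nn(x)\rangle\ge-A\ep$, then
$p^\beta_t(x,y)\gtrsim g_t(\rho)$.
\end{lem}

\begin{proof}
Let $A'=2+2C_K(A+1)^2$, and assume first that $\rho\ge A'\ep$. We use \eqref{slice} with
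$\tau=\ep t/\rho=\ep^4/4$ and the ball $B$ centered at $x+\ep e+M'\ep^2\nn(x)$, where $M'$
is a large constant. In the notation of Lemma \ref{lem:cap}, any $z\in B$ has
$Y\ge(M'-A-1)\ep^2$ and $|z'|\le2\ep$. That lemma, with $\sigma=\ep^2$, gives
$\RR_\tau(x,z)\gtrsim1$.

Next, let $h$ be the left-hand side of \eqref{tilt} with $P=\hat x$ and
$\mathbf w=(A+1)\ep e$. Then $\langle e,\nabla h\rangle\ge\ep$ and
$\langle\nn(x),\nabla h\rangle\ge1/2$. Hence $h(z)\ge\ep^2$ on $B$ if $M'$ is large, and
$$
h(y)\ge\rho\ep-C_K(A+1)^2\ep^2\ge\rho\ep/2 .
$$
So $h(z)h(y)\ge2t$, and $\RR_{t-\tau}(z,y)\gtrsim1$ by \eqref{halfR}.

Assume now that $\rho\le A'\ep$. Then $\sigma=\sqrt t$ is small, and
$\rho^4=2k\rho^3t\lesssim\sigma^2$. We use \eqref{slice} with $\tau=t/2$ and $B$ centered
at $(x+y)/2+M'\sigma\nn(x)$. By \eqref{curv}, $|\nn(x)-\nn(y)|\lesssim\rho$ and
$$
\langle y-\hat x,\nn(x)\rangle\ge\langle\hat y-\hat x,\nn(x)\rangle\ge-C\rho^2\ge-C\sigma ,
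$$
and the same holds with $x$ and $y$ interchanged. Thus, relative to either $x$ or $y$, any
$z\in B$ has $Y\ge(M'/2-C)\sigma$. Once $k$ is so large that $M'\sigma$ is small, it also
has $|z'|\le\rho+\sigma\lesssim\sqrt\sigma$. For large $M'$, Lemma \ref{lem:cap} bounds
both factors in \eqref{slice} from below.
\end{proof}

\subsection*{Step 3}
For a visible pair, we let $\gamma=[x,y]$ and $\ell=m=0$. If $K$ is a ball, the paths
$\gamma_\pm$ of a hidden pair are those in a plane containing $x$, $y$ and the center.

\begin{lem}\label{lem:3}
Fix $A_0\ge1$. Assume that the pair $x,y$ is visible, or else that $n=2$ or $K$ is a ball
and $\gamma$ is one of $\gamma_\pm$ with $\ell\le A_0\ep$. If $k$ is large enough, then
$$
p^\beta_t(x,y)\gtrsim\frac{g_t(|\gamma|)}{1+\ell\sqrt{km}} .
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:2} and symmetry, we may assume that $\langle e,\nn(x)\rangle<-A\ep$ and
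$\langle e,\nn(y)\rangle>A\ep$, where $A$ will be chosen in a moment. In the visible case,
the distance to $K$ then attains its minimum over $[x,y]$ at an interior point $z_0$. In
the hidden case, let $z_0$ be the point $P$ of Lemma \ref{lem:geo}. In both cases
$z_0\in\gamma$, the vector $\nn_0=\nn(z_0)$ is orthogonal to $e$, and
$$
x=z_0-a'e-w\nn_0,\qquad y=z_0+b'e-w\nn_0,
$$
where we may assume that $0<a'\le b'$. In the visible case $w=0$. In the hidden case
$\gamma$ turns by a small angle, so $a'\simeq m+\ell$ and $w\simeq\ell a'$ by Lemma
\ref{lem:geo}(a). Thus $w\le(A_1-2)\ep a'$ for a constant $A_1$ depending only on $A_0$
and $K$. By \eqref{curv},
$$
A\ep\le|\nn(x)-\nn_0|\le C|x-z_0|\le2Ca' .
$$
We fix $A$ so large that this forces $a'\ge C_KA_1^2\ep$.

By \eqref{tilt}, the functions
\begin{align*}
h_1(z)&=\langle z-z_0,\nn_0-A_1\ep e\rangle-C_KA_1^2\ep^2,\\
h_2(z)&=\langle z-z_0,\nn_0+A_1\ep e\rangle-C_KA_1^2\ep^2
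\end{align*}
are nonpositive on $K$. They satisfy $h_1(x)\ge\ep a'$ and $h_2(y)\ge\ep b'$. We shall
count only Brownian paths that stay first in $\{h_1>0\}$ and then in $\{h_2>0\}$. The
coordinates orthogonal to $e$ and $\nn_0$ are unconstrained and contribute the factor
$(4\pi t)^{-(n-2)/2}$. So we may continue as if $n=2$.

Let $I$ be the segment which starts at $z_0+(C_KA_1^2+1)\ep^2\nn_0$, has the direction of
$\nabla h_1$, and has length
$$
\delta=\big(k\ell+\sqrt{k/a'}\,\big)^{-1}.
$$
Then $h_1,h_2\ge\ep^2$ on $I$. Since $a'\gtrsim\ep$, any $z\in I$ satisfies
$|z-z_0|\lesssim\ep^2+\delta\lesssim\ep a'$. Therefore $\lambda_1=|x-z|\simeq a'$ and
$\lambda_2=|z-y|\simeq b'\simeq\rho$, and the distance $X$ from $x$ to the line containing
$I$ is comparable with $a'$.

Stop the Brownian path from $x$ when it first meets this line. The line is orthogonal to
the boundary of $\{h_1>0\}$, so the two relevant coordinates are independent. The density
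of arriving at $z$ at time $s$, without having left $\{h_1>0\}$, is thus $X/s$ times the
Dirichlet kernel of that half-plane. By the strong Markov property and \eqref{half},
$$
p_t^\beta(x,y)\ge\int_I\int_0^t\frac Xs\,g_s(\lambda_1)\,g_{t-s}(\lambda_2)
\Big(1-e^{-\frac{h_1(x)h_1(z)}{4s}}\Big)\Big(1-e^{-\frac{h_2(z)h_2(y)}{4(t-s)}}\Big)\,ds\,dz .
$$
On the interval of Lemma \ref{lem:time} one has $s\simeq a'/k$ and $t-s\simeq b'/k$. There
the last two factors are bounded below, because $k\ep^3=2$. Hence
\begin{equation}\label{low3}
p^\beta_t(x,y)\gtrsim\frac1t\sqrt{\frac k{a'}}\int_Ie^{-\lambda(z)^2/4t}\,dz .
\end{equation}

The gradient of $\lambda$ at $z\in I$ is the sum of two unit vectors, which differ from $e$
and $-e$ by $O((w+|z-z_0|)/a')$. Since $\lambda$ is convex and $\lambda(z_0)\le|\gamma|$,
$$
\lambda(z)-|\gamma|\lesssim(\ep^2+\delta)\Big(\ell+\frac{\ep^2+\delta}{a'}\Big)\lesssim\frac1k .
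$$
So the right-hand side of \eqref{low3} is at least a constant times
$$
\frac{\delta}{t}\sqrt{\frac k{a'}}\;e^{-|\gamma|^2/4t}
=\frac{e^{-|\gamma|^2/4t}}{t\,(1+\ell\sqrt{ka'})} .
$$
It remains to observe that $\ell\sqrt{ka'}\lesssim\ell\sqrt{km}+1$.
\end{proof}

Lemmas \ref{lem:1} and \ref{lem:3} complete the proof of Theorem \ref{thm:A}(i). In the
remaining steps $n=2$.

\subsection*{Step 4}
Subscripts $\pm$ will refer to the paths $\gamma_\pm$.

\begin{lem}\label{lem:4}
If $x,y$ are hidden, $k$ is large enough and $\min(\ell_+,\ell_-)\le\ep$, then
$$
p_t(x,y)\lesssim t^{-1}\big[E_t(\gamma_+)+E_t(\gamma_-)\big].
$$
\end{lem}

\begin{proof}
Let $\ell_+\le\ell_-$, and write $m=m_+\simeq m_-$. If $k\ell_+^2m\le1$, the claim follows
from \eqref{E3} and Theorem \ref{thm:images}. So assume that $\ell_+\sqrt{km}\ge1$. Then
$k\rho\ge km\ge1$.

Consider the line through the points $P_+$ and $P_-$ of Lemma \ref{lem:geo}. It crosses
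$[x,y]$ at an interior point $z_*$ of $K$. The angle of crossing is bounded below, since
$w_++w_-$ is a width of $K$. The part $L$ of this line in $\oD$ consists of two rays
$L_\pm$ starting at $P_\pm$, and it separates $x$ from $y$ in $\oD$. Put
$$
V(\tau,x')=\int_0^\tau\int_Lp_{\tau-s}(x',z)\Big(\frac{|z-y|}s+\frac1{\sqrt s}\Big)
g_s(|z-y|)\,dz\,ds .
$$

We claim that
\begin{equation}\label{claimV}
V(\tau,x')\gtrsim g_\tau(|x'-y|),\qquad x'\in L,\quad\tau>0 .
\end{equation}
Indeed, let $r=\frac12\min(\tau/|x'-y|,\sqrt\tau)$, and restrict the integration to
$|z-x'|\le r$ and $r^2/2\le\tau-s\le r^2$. This set has measure at least $r^3/2$. On it,
$p_{\tau-s}(x',z)\gtrsim r^{-2}$ by \eqref{rough}, the next factor is at least $c/r$, and
$g_s(|z-y|)\simeq g_\tau(|x'-y|)$.

Let $X_s$ be the reflected Brownian motion started at $x$, and let $T$ be the time when it
first meets $L$. Using the strong Markov property at both ends, and Theorem
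\ref{thm:images} and \eqref{claimV} in the middle, we obtain
$$
p_t(x,y)=\mathbb E\big[p_{t-T}(X_T,y);T<t\big]\lesssim\mathbb E\big[V(t-T,X_T);T<t\big]\le V(t,x).
$$

The distance from $z\in L_\pm$ to the line through $x$ and $y$ is at least $c|z-P_\pm|$.
Therefore $|x-z|\gtrsim|x-P_\pm|\gtrsim m$, and similarly for $y$. In particular,
$|x-z||z-y|\gtrsim m\rho\gtrsim t$. We now estimate the kernel in $V(t,x)$ by Theorem
\ref{thm:images}, and Lemma \ref{lem:time} leads to
$$
p_t(x,y)\lesssim\frac1{t^{3/2}\sqrt m}\int_LG(\lambda(z))\,dz,\qquad
G(\lambda)=\sqrt\lambda\,e^{-\lambda^2/4t}.
$$
For $\lambda\ge\rho$ one has $(\log G)'\le1/(2\rho)-k\le-k/2$. The function $\lambda(z)$ is
convex, $\lambda(z_*)=\rho$ and $|P_\pm-z_*|\simeq w_\pm$. So by Lemma
\ref{lem:geo}(a) and (b),
$$
\lambda(z)-\lambda(P_\pm)\ge\frac{\lambda(P_\pm)-\rho}{|P_\pm-z_*|}\,|z-P_\pm|
\gtrsim\ell_\pm|z-P_\pm|,\qquad z\in L_\pm .
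$$
Integrating, we arrive at
\begin{equation}\label{up4}
p_t(x,y)\lesssim\frac1{t^{3/2}\sqrt m}
\bigg[\frac{G(\lambda(P_+))}{k\ell_+}+\frac{G(\lambda(P_-))}{k\ell_-}\bigg].
\end{equation}

By Lemma \ref{lem:geo}(b), there is a constant $A\ge1$ such that $\ell_->A\ell_+$ implies
$\lambda(P_-)\ge\lambda(P_+)$. In that case the second term in \eqref{up4} is at most the
first. Thus only paths with $\ell\le A\ep$ need be considered. For such a path,
$\lambda(P)\simeq\rho$, and $\lambda(P)\ge|\gamma|-C/k$ by Lemma \ref{lem:geo}(c). Its
contribution to \eqref{up4} is therefore comparable with
$t^{-1}e^{-|\gamma|^2/4t}/(\ell\sqrt{km})$. Since $\ell\sqrt{km}\ge1$, this is comparable
with $t^{-1}E_t(\gamma)$, by \eqref{E2}.
\end{proof}

\subsection*{Step 5}
Let $k_0$ be so large that Theorem \ref{thm:bar} applies, and that Lemma \ref{lem:3} with
$A_0=1$ and Lemma \ref{lem:4} hold for $k\ge k_0/2$. We also require that an arc of
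$\partial K$ of length $(2/k_0)^{1/3}$ turn by less than $\pi/3$.

Fix $y\in D$ and one of its two tangents, and use the coordinates $(a,\ell)$ of Section
\ref{sec:prep} on the cover of $\oD$. Let
$$
\Omega=\{0<t\le T,\ a\ge0,\ \ell>\ep_\gamma,\ k_\gamma>k_0\},
$$
where $T$ is arbitrary, and put
$$
f=U^-_{2/3}-k_0\,U^+_{-1/3}=U_{2/3}\Big(e^{-\Psi}-\frac{k_0}{k_\gamma}\,e^{\Psi}\Big).
$$
By Theorem \ref{thm:bar}, $(\partial_t-\Delta)f\le0$ for $a>0$, and
$\partial_\nn f\ge\beta f$ for $a=0$. Clearly $f\le0$ when $k_\gamma=k_0$. Moreover,
\eqref{UE} and \eqref{E1} give $f\le U_{2/3}\lesssim g_t(\phi)$. Since $\phi\ge b>0$, this
bound tends to $0$ uniformly as $t\to0$ or $\phi\to\infty$.

Consider the remaining part of the boundary of $\Omega$, where $\ell=\ep_\gamma$. There
$\gamma$ is a convex curve that turns by less than $\pi/3$. So $\rho\le\phi\le2\rho$, which
gives $k\ge k_0/2$ and $\ell\le\ep$. Each tangent of $\gamma$ leaves $K$, $x$ and $y$ on
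the same side. Hence either the pair $x,y$ is visible, or $\gamma$ is one of $\gamma_\pm$.
In both cases, Lemma \ref{lem:3} together with \eqref{UE} and \eqref{E1} or \eqref{E2}
shows that $f\le C_1p^\beta_t(x,y)$, with $C_1$ independent of $y$ and $T$.

We can thus apply Lemma \ref{lem:comp} to $f-C_1p^\beta_t(\cdot,y)$, lifted to the cover,
and conclude that $f\le C_1p^\beta_t$ in $\Omega$. For the paths $\gamma_\pm$ of a hidden
pair, $\ell$ is less than the perimeter of $K$, so $\Psi$ is bounded. Consequently there is
a $k_1>k_0$ such that $f\simeq U_{2/3}$ for these paths when $k\ge k_1$. This proves
\begin{equation}\label{low5}
p^\beta_t(x,y)\gtrsim t^{-1}E_t(\gamma_\pm),\qquad k\ge k_1,
\end{equation}
for a path with $\ell>\ep_\gamma$. For a path with $\ell\le\ep_\gamma$, the same estimate
follows from Lemma \ref{lem:3} and \eqref{E2}. It extends to $y\in\partial K$ by
continuity. Finally, when $\beta=0$, the restriction $k\ge k_1$ is removed by Lemma
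\ref{lem:1} and \eqref{E1}.

\subsection*{Step 6}
Fix $y\in D$ again. This time we work in the plane itself, in the set
$$
\Omega=\big\{(t,x):0<t\le T,\ \text{$x,y$ are hidden},\ \ell_+>\ep_{\gamma_+},\
\ell_->\ep_{\gamma_-},\ k>k_0\big\}.
$$
If $x,y$ are hidden, $0<t\le T$ and $(t,x)\notin\Omega$, then the upper bound in (ii) is
already known. Indeed, for $k\le k_0$ it follows from Theorem \ref{thm:images} and
\eqref{E3}, applied to the shorter path, and otherwise from Lemma \ref{lem:4}.

Each tangent from $y$ gives a system of coordinates $(a_\pm,\ell_\pm)$ on the hidden points
$x$, and so a supersolution $U^+_{2/3}$ in $\Omega$. Let $U$ be the sum of these two
supersolutions. Then $(\partial_t-\Delta)U\ge0$ in $D$ and $\partial_\nn U\le0$ on
$\partial K$. By \eqref{UE} and the boundedness of $\Psi$,
$$
U\simeq t^{-1}\big[E_t(\gamma_+)+E_t(\gamma_-)\big]
$$
in the closure of $\Omega$ in $(0,T]\times\oD$. All points of this closure are hidden, since
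Lemma \ref{lem:geo}(a) keeps $w_\pm$ away from $0$. So $p_t(x,y)\le C_2U$ at the points of
the closure that are not in $\Omega$, with $C_2$ independent of $y$ and $T$. Further,
$|x-y|\ge|y-\hat y|>0$ in $\Omega$. Hence $p_t(x,y)\to0$ uniformly as $t\to0$ or
$|x|\to\infty$. Lemma \ref{lem:comp} now gives $p_t(x,y)\le C_2U$ in $\Omega$, and the case
$y\in\partial K$ follows by continuity.

This finishes the proof of Theorem \ref{thm:A}. \qed

\vspace{5pt}
Since $p^\beta_t\le p_t$, we have also shown the following.

\begin{cor}\label{cor:robin}
Let $n=2$ and $\beta\ge0$. There is a $k_1$ such that
$$
p^\beta_t(x,y)\simeq t^{-1}\big[E_t(\gamma_+)+E_t(\gamma_-)\big]
$$
for all hidden pairs with $k\ge k_1$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The exterior of a ball} \label{sec:ball}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

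We now transfer the planar estimate to higher dimensions. The measure $q$ of Lemma
\ref{lem:skew} is not known explicitly. However, the planar estimate at nearby angles
locates the part of $q$ that matters, and then \eqref{sphere} can be applied.

Let $K$ be the unit ball and $\nu=n/2-1$, and let $\gamma$ be a shortest path joining the
hidden pair $x,y$. In this section $k$ and $\ep$ stand for $k_\gamma$ and $\ep_\gamma$,
which are comparable with the earlier quantities by Lemma \ref{lem:geo}(d). We assume that
$a\le b$, so that $m=a$, and write $r=|x|$ and $r'=|y|$. Then
\begin{equation}\label{angles}
\pi-\theta+\ell=\arccot a+\arccot b\simeq\frac1{1+m}\simeq\frac1r,\qquad
\theta\simeq\frac{b+\ell}{1+b}\simeq\frac{|\gamma|}{r'} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $A$ be a large constant, to be fixed below.

\textbf{Case 1:} $k\ell^2(m+\ell)\le A$. By \eqref{E3}, $E_t(\gamma)\simeq e^{-\rho^2/4t}$.
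Theorem \ref{thm:images} and Lemmas \ref{lem:1} and \ref{lem:3} give
$p_t(x,y)\simeq g_t(\rho)$. So it is enough to see that $\ell\lesssim\pi-\theta+1/k$. If
$\ell\ge\pi-\theta$, then $\ell\simeq1/(1+m)$ by \eqref{angles}. Thus
$\ell(m+\ell)\simeq1$, and $k\ell\lesssim1$, as required.

\textbf{Case 2:} $k\ell^2(m+\ell)>A$. By Lemma \ref{lem:geo}(a), $k\ell\ge cA$. So both
$k\ell$ and $k$ are as large as we wish.

For the disc, the longer path $\gamma'$ satisfies $E_t(\gamma')\lesssim E_t(\gamma)$.
Indeed, the two paths have the same $a$ and $b$. As $\ell$ grows, so do $|\gamma|$, $1/\ep$,
$\xi=\ell/\ep$ and the denominator in \eqref{defE}. The numerator is
$(1+\xi/(1+b/\ep))^{1/2}$. It grows by at most the factor $(1+\xi'-\xi)^{1/2}$, and this is
absorbed by $e^{-\omega(\xi'-\xi)}$. Thus Corollary \ref{cor:robin} with $\beta=\nu$ gives
\begin{equation}\label{disc}
\tilde p_t(r,r',\theta)\simeq t^{-1}E_t(\gamma).
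\end{equation}

Let $0\le N\le k\ell/2$, and replace $\theta$ by $\theta_N=\theta-N/k$. Then $\ell$ and
$|\gamma|$ decrease by $N/k$, hence by at most one half. So \eqref{disc} remains valid, and
the algebraic factor in \eqref{defE} keeps its order of magnitude. The term $|\gamma|^2/4t$
decreases by an amount between $3N/4$ and $N$. The term $\omega\ell/\ep$ decreases by at
most $4\omega N/(3k\ep)\le N$. Therefore
\begin{equation}\label{ratio}
c\,e^{N/2}\le\frac{\tilde p_t(r,r',\theta_N)}{\tilde p_t(r,r',\theta)}\le C\,e^{2N},
\end{equation}
with constants independent of $N$ and $A$.

By Lemma \ref{lem:skew}, $\KK^1_u(\theta)\,dq(u)/\tilde p_t(r,r',\theta)$ is a probability
measure. Denote it by $\mathbb Q$ and the corresponding expectation by $\mathbb E$, and put
$$
u_0=\theta/k,\qquad Z=u_0/u .
$$
The ratio in \eqref{ratio} is $\mathbb E[\KK_u^1(\theta_N)/\KK^1_u(\theta)]$. By
\eqref{sphere}, for all $u>0$ the integrand is comparable with
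$\exp((\theta^2-\theta_N^2)/4u)$, which lies between $e^{NZ/4}$ and $e^{NZ/2}$. Hence
$$
\mathbb E\,e^{NZ/4}\le C\,e^{2N},\qquad \mathbb E\,e^{NZ/2}\ge c\,e^{N/2}.
$$
Fix $N_0$ so that the second inequality gives $\mathbb E\,e^{N_0Z/2}\ge4$, and take $A$ so
large that $k\ell\ge8N_0$. The first inequality, with $N=4N_0$, shows that
$\mathbb E\,e^{N_0Z}\lesssim1$. By the Cauchy-Schwarz inequality,
$$
4\le2+\big(\mathbb E\,e^{N_0Z}\big)^{1/2}\,\mathbb Q\big(e^{N_0Z/2}\ge2\big)^{1/2}.
$$
So for some constant $c_0>0$,
\begin{equation}\label{conc}
\mathbb Q(Z\ge c_0)\gtrsim1\qquad\text{and}\qquad\mathbb E(1+Z)^{2\nu}\lesssim1 .
\end{equation}

The second formula of Lemma \ref{lem:skew} can be written
$$
p_t(x,y)=(rr')^{-\nu}\,\tilde p_t(r,r',\theta)\;\mathbb E\,\Xi(u),\qquad
\Xi(u)=e^{-\nu^2u}\,\frac{\KK^{n-1}_u(\theta)}{\KK_u^1(\theta)} .
$$
By \eqref{sphere}, $\Xi(u)\simeq[u(u+\pi-\theta)]^{-\nu}$ for $u\le1$, and
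$\Xi(u)\lesssim1$ for $u\ge1$. Put $\Xi_0=[u_0(u_0+\pi-\theta)]^{-\nu}$. Then
$\Xi(u)\lesssim(1+Z)^{2\nu}\,\Xi_0$ for all $u$. If $Z\ge c_0$ and $A$ is large, then
$u\le u_0/c_0\le1$, so that $\Xi(u)\gtrsim\Xi_0$. Thus $\mathbb E\,\Xi\simeq\Xi_0$ by
\eqref{conc}, and
$$
p_t(x,y)\simeq t^{-1}E_t(\gamma)\,\big[rr'u_0\,(u_0+\pi-\theta)\big]^{-\nu}.
$$
Finally, $u_0+\pi-\theta\simeq1/k+\pi-\theta$, and \eqref{angles} gives
$$
rr'u_0=\frac{2t\,rr'\theta}{|\gamma|}\simeq\frac{t}{\pi-\theta+\ell} .
$$
Since $\ell\ge1/k$, the theorem follows.
\end{proof}

As an application, we decide when the Gaussian upper bound holds with the geodesic distance
$d(x,y)$ in $\oD$ and with no correcting factor. Its failure in high dimensions comes from
the focusing on the axis behind the ball, as for Poisson's spot in optics.

\begin{cor}
Let $K$ be the unit ball in $\R^n$. The estimate $p_t(x,y)\lesssim g_t(d(x,y))$ holds for
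all $x,y\in\oD$ and $t>0$ if and only if $n\le3$.
\end{cor}

\begin{proof}
Visible pairs are covered by Theorem \ref{thm:A}(i). Hidden pairs with $\ell\le\pi-\theta$
are covered by Theorem \ref{thm:B} and \eqref{E1}. For the remaining pairs,
$\ell\simeq1/(1+m)$. With $\xi=\ell/\ep$ we have $\min(\ell,\ep)\ge\ell/(1+\xi)$, so
$$
\frac{p_t(x,y)}{g_t(d(x,y))}\lesssim
\frac{(1+k\ell)^{\nu}}{1+\ell\sqrt{km}}\,(1+\xi)^{3/2}e^{-\omega\xi}.
$$
If $m\le1$, then $k\ell\simeq\xi^3$, and the right-hand side is bounded. If $m\ge1$, then
$\ell\sqrt{km}\simeq\sqrt{k\ell}$, and it is bounded provided that $\nu\le1/2$.

Conversely, take $y=-x$ with $m$ large, and choose $t$ so that $\ep=\ell$. By Theorem
\ref{thm:B}, the ratio is then comparable with $(k\ell)^{\nu-1/2}\simeq m^{n-3}$. This is
unbounded for $n\ge4$.
\end{proof}

\end{document}
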